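\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\vZ}{\boldsymbol{Z}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\vY}{\boldsymbol{Y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vone}{\boldsymbol{1}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tZ}{\widetilde{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

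\begin{document}

\title[Networks of reinforced processes: a short proof]
{Networks of reinforced stochastic processes:\\
a short proof of the first-order classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aletti, Crimaldi and Ghiglietti classified the long-run behavior of
finitely many reinforced stochastic processes coupled through an
irreducible stochastic matrix. Depending on the period of the matrix and
on the reinforcement sequence, the processes synchronize almost surely,
or converge to possibly different limits, or synchronize only within the
cyclic classes and may oscillate forever. We give a short self-contained
proof of the whole classification, including the necessity of the
conditions. A single bounded supermartingale yields both the complete
synchronization and the asymptotic periodicity, and no spectral
decomposition is needed. The proof also shows that, in the periodic
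regime, every assignment of zeros and ones to the cyclic classes occurs
with positive probability.
\end{abstract}

\maketitle

\section{Introduction}

When the members of a population are shaped by their own past choices
and are also exposed to one another, one expects them to end up behaving
alike. Interacting urns and related processes with reinforcement (see the
survey \cite{Pem}) are among the simplest models in which this effect,
called synchronization, can be studied rigorously. This paper concerns
the following model, which comes from \cite{ACG17,CDLM}.

\begin{definition}\label{def:model}
Let $V=\{1,\dots,N\}$ with $N\ge2$, let $A$ be a non-negative $N\times N$
matrix with $A\vone=\vone$, and let $(r_n)_{n\ge0}$ be a deterministic
sequence in $(0,1)$, the \emph{reinforcement sequence}. A \emph{network
of reinforced stochastic processes} consists of random vectors
$\vZ_n\in[0,1]^N$ and $\vX_{n+1}\in\{0,1\}^N$, $n\ge0$, such that the
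entries of $\vX_{n+1}$ are conditionally independent given
$\F_n=\sigma(\vZ_0,\vX_1,\dots,\vX_n)$ and
\begin{equation}\label{eq:model}
E[\vX_{n+1}\mid\F_n]=A\vZ_n,\qquad
\vZ_{n+1}=(1-r_n)\vZ_n+r_n\vX_{n+1}.
\end{equation}
\end{definition}

Here $\vone$ and $\vzero$ are the all-one and the all-zero vector, and $A$
is the transpose of the interaction matrix $W$ of \cite{ACG17,ACG}. One
reads $X_{n,l}$ as the action of agent $l$ at time $n$ and $Z_{n,l}$ as
its inclination toward action $1$. Throughout, we assume that
\begin{equation}\label{eq:standing}
A\ \text{is irreducible}\qquad\text{and}\qquad
P(\vZ_0\in\{\vzero,\vone\})<1,
\end{equation}
and we write $d$ for the period of $A$.

Aletti, Crimaldi and Ghiglietti \cite{ACG} determined the first-order
behavior of $(\vZ_n)_n$ for every such matrix and every reinforcement
sequence. Their classification is displayed in Table~\ref{tab}. Our goal
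is to prove it, together with their detailed description of the periodic
regime, by a much shorter argument.

\begin{table}[h]
\centering\small
\begin{tabular}{|c||c|c|}
\hline
 & $d=1$ & $d\ge2$\\
\hline\hline
$\sum_n r_n(1-r_n)=\infty$ &
\multicolumn{2}{c|}{\begin{tabular}{c}
a.s.\ convergence to a common limit\\
(Theorem~\ref{th:sync})\end{tabular}}\\
\hline
$\sum_n r_n<\infty$ &
\multicolumn{2}{c|}{\begin{tabular}{c}
a.s.\ convergence, but no two agents synchronize a.s.\\
(Proposition~\ref{prop:summable})\end{tabular}}\\
\hline
\begin{tabular}{c}$\sum_n r_n=\infty$\\
$\sum_n r_n(1-r_n)<\infty$\end{tabular} &
\begin{tabular}{c}a.s.\ convergence\\ to a common limit\\
(Theorem~\ref{th:periodic})\end{tabular} &
\begin{tabular}{c}a.s.\ synchronization only within cyclic classes,\\
oscillation with positive probability\\
(Theorem~\ref{th:periodic})\end{tabular}\\
\hline
\end{tabular}
\medskip
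\caption{The classification of \cite{ACG}, under \eqref{eq:standing}.}
\label{tab}
\end{table}

The argument runs as follows. Let $\vv$ be the invariant distribution of
$A$, and let $\|\vz\|_v^2=\sum_l v_lz_l^2$. The process
\[
L_n=\|\vZ_n\|_v^2-\frac{2}{\min_l v_l}\,(\vv^\top\vZ_n)^2
\]
is a bounded supermartingale, and adding up its decrements gives, almost
surely,
\[
\sum_n r_n(1-r_n)\|\vZ_n-A\vZ_n\|_v^2<\infty
\qquad\text{and}\qquad
\sum_n r_n^2\|\vX_{n+1}-A\vZ_n\|_v^2<\infty .
\]
The first series settles the first row of the table. The second settles
the last row: along the times $\sigma_k$ at which the new action has
weight above $1/2$, it gives
$\vX_{\sigma_{k+1}}-A\vX_{\sigma_k}\to\vzero$. This difference takes
finitely many values, so it is eventually \emph{equal} to zero. From then
on these actions evolve deterministically, which is possible only if they
rotate through the cyclic classes. The necessity statements follow by
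prescribing finitely many actions.

\subsection*{Literature review}
Synchronization was obtained in \cite{CDLM} for mean-field interaction,
and in \cite{ACG17} for diagonalizable irreducible matrices with
$r_n\sim cn^{-\gamma}$, $1/2<\gamma\le1$. The martingale $\vv^\top\vZ_n$
is already central in these works. For constant $r_n$, the process
$(A\vZ_n)_n$ is the random actions model of Leshem and Scaglione
\cite{LS}, who studied it through the increments of the same martingale;
see \cite{ADL} for a critique of their argument and a proof of consensus.

The general classification is due to \cite{ACG}, and we know of no other
proof of it. The later papers \cite{ACGpol,ADM} use results of \cite{ACG}
as an input. Hierarchical networks are studied through the Jordan form in
\cite{YJHB}, and a model with separate sampling and reinforcement graphs,
with steps $1/(n+1)$, through stochastic approximation in \cite{DKS}.

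Without its noise, \eqref{eq:model} is the Krasnosel'ski\u{\i}--Mann
iteration of the map $A$, which is non-expansive for $\|\cdot\|_v$. In
that theory the condition $\sum_n r_n(1-r_n)=\infty$ goes back to
Groetsch \cite{Gro}. Inequality \eqref{eq:norm} below and the deduction
of Theorem~\ref{th:sync} are the standard argument for this iteration;
see \cite[Chapter~5]{BC}, and \cite{CP,Iid} for stochastic versions, in
which a summability condition on the noise is assumed.

We also take three ideas from \cite{ACG}, and prove what we need of them.
The first is that the quadratic variation of $\vv^\top\vZ_n$ controls the
noise at every vertex (Lemma~5.1 there). The second is to cut time at the
steps with $r_n>1/2$ (Lemma~5.4 there). The third is to build events of
positive probability by prescribing actions (Example~2.1 and the proofs
of Theorems~2.2 and~3.4 there). The simplifications with respect to
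\cite{ACG} are these:
\begin{itemize}
\item[(1)] $\vZ_n$ is not split into spectral components, so there are no
Jordan blocks to rescale and no computations with roots of unity;
\item[(2)] one supermartingale replaces three separate almost
supermartingale arguments and the accompanying lemmas on recursive
inequalities;
\item[(3)] in \cite{ACG} the rotation of the classes is proved by a
five-step argument which needs their synchronization and polarization
beforehand, whereas here the rotation is obtained directly and those two
properties are consequences of it.
\end{itemize}

\subsection*{Structure of the paper}
Section~\ref{sec:sync} states the criteria for synchronization, and
Section~\ref{sec:nonsync} describes the system when
$\sum_n r_n(1-r_n)$ is finite. Section~\ref{sec:compl} recovers the
results of \cite{ACG} on the components of $\vZ_n$ and comments on the
hypotheses. All proofs are given in full in Section~\ref{sec:proofs}.

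\section{Almost sure synchronization}\label{sec:sync}

Apart from the almost sure convergence of bounded supermartingales, we
use only two textbook facts about irreducible stochastic matrices
(\cite[Theorem~8.4.4]{HJ} and \cite[Theorem~1.8.4]{Nor}).
\begin{itemize}
\item[(F1)] There is a vector $\vv$ with positive entries such that
$\vv^\top A=\vv^\top$ and $\vv^\top\vone=1$. The solutions of $A\vz=\vz$
are the multiples of $\vone$.
\item[(F2)] $V$ is partitioned into non-empty \emph{cyclic classes}
$C_0,\dots,C_{d-1}$, indexed modulo $d$, such that $l\in C_h$ and
$A_{l,j}>0$ imply $j\in C_{h+1}$. There is $p\ge1$ such that
$[A^p]_{l,j}>0$ whenever $l$ and $j$ lie in the same class.
\end{itemize}

\begin{definition}
Two agents $l,j$ \emph{synchronize almost surely} if
$Z_{n,l}-Z_{n,j}\to0$ a.s. The synchronization is \emph{complete} if this
holds for all pairs, and \emph{within the cyclic classes} if it holds for
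all pairs belonging to the same class.
\end{definition}

By \eqref{eq:model} and (F1), $\tZ_n=\vv^\top\vZ_n$ is a martingale with
values in $[0,1]$. Let $Z_\infty$ be its almost sure limit. Since
$Z_{n,l}-\tZ_n=\sum_jv_j(Z_{n,l}-Z_{n,j})$, complete almost sure
synchronization is equivalent to $\vZ_n\to Z_\infty\vone$ a.s.

\begin{theorem}\label{th:sync}
If $\sum_n r_n(1-r_n)=\infty$, then $\vZ_n\to Z_\infty\vone$ almost
surely.
\end{theorem}

Combined with the results of the next section, this gives the criteria of
\cite[Corollaries~2.3 and~2.5]{ACG}.

\begin{corollary}[Criteria for synchronization]\label{cor:criteria}
Two distinct agents in the same cyclic class synchronize almost surely if
and only if $\sum_n r_n=\infty$. Two agents in different classes do so if
and only if $\sum_n r_n(1-r_n)=\infty$. In particular:
\begin{itemize}
\item[(a)] for $d=1$, complete almost sure synchronization is equivalent
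to $\sum_n r_n=\infty$;
\item[(b)] for $d\ge2$, it is equivalent to $\sum_n r_n(1-r_n)=\infty$;
\item[(c)] for $d<N$, almost sure synchronization within the cyclic
classes is equivalent to $\sum_n r_n=\infty$.
\end{itemize}
\end{corollary}

\section{Regimes in which complete synchronization may fail}
\label{sec:nonsync}

\subsection{The convergent regime}
The next statement contains \cite[Proposition~3.1]{ACG}, which is the
case where $\vu$ is a difference of two coordinate vectors.

\begin{prop}\label{prop:summable}
If $\sum_n r_n<\infty$, then $\vZ_n$ converges to a random vector
$\vZ_\infty$, and $P(\vu^\top\vZ_\infty\ne0)>0$ for every non-zero
$\vu\in\mathbb R^N$ with $\vu^\top\vone=0$.
\end{prop}

\subsection{The periodic regime}
One case remains. We allow $d=1$ in it.

\begin{assumption}\label{ass}
$\sum_n r_n=\infty$ and $\sum_n r_n(1-r_n)<\infty$.
\end{assumption}

The \emph{clock times} $\sigma_1<\sigma_2<\cdots$ are the integers
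$n\ge1$ with $r_{n-1}>1/2$; they are deterministic. A \emph{pattern} is a
vector of $\{0,1\}^N$ that is constant on each cyclic class. If $\vy$ is
a pattern, then by (F2) the value of $A\vy$ on $C_h$ is the value of
$\vy$ on $C_{h+1}$. Thus $A$ permutes the $2^d$ patterns by shifting the
classes, $A^d$ fixes all of them, and $A$ fixes only $\vzero$ and
$\vone$.

\begin{theorem}[Rotation of a random pattern]\label{th:periodic}
Under Assumption~\ref{ass} there are infinitely many clock times, and
there is a random pattern $\vY$ such that, almost surely,
\[
\vX_{\sigma_k}=A^k\vY\ \text{ for all large }k
\qquad\text{and}\qquad
\max_{\sigma_k\le n<\sigma_{k+1}}\|\vZ_n-A^k\vY\|_\infty
\longrightarrow0 .
\]
Moreover, $P(\vY=\vy)>0$ for every pattern $\vy$.
\end{theorem}

In \cite[Theorems~3.3 and~3.4]{ACG} this regime is described through the
class averages
\[
z^{(c)}_h=\frac{\sum_{l\in C_h}v_lz_l}{\sum_{l\in C_h}v_l},
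\qquad \vz\in\mathbb R^N .
\]
Those two theorems are contained in the following corollary, where
$N_\infty$ is the number of classes on which $\vY$ equals $1$.

\begin{corollary}[Limit set and clockwise dynamics]\label{cor:periodic}
Under Assumption~\ref{ass} the following hold almost surely, for every
$h$.
\begin{itemize}
\item[(a)] $Z^{(c)}_{n,h}(1-Z^{(c)}_{n,h})\to0$. For each
$\epsilon\in(0,1/2)$ and all large $n$, exactly $N_\infty$ class averages
of $\vZ_n$ are at least $1-\epsilon$, and the other $d-N_\infty$ are at
most $\epsilon$.
\item[(b)] $Z^{(c)}_{\sigma_{k+1},h-1}-Z^{(c)}_{\sigma_k,h}\to0$ and
$\max_{\sigma_k\le m,n<\sigma_{k+1}}\|\vZ_m-\vZ_n\|_\infty\to0$.
\item[(c)] For all large $k$, $\vX_{\sigma_k}$ is constant on each class
and $X^{(c)}_{\sigma_{k+1},h-1}=X^{(c)}_{\sigma_k,h}$.
\item[(d)] If $\sum_n(1-r_n)<\infty$, then eventually
$\sigma_{k+1}=\sigma_k+1$ and $\vX_{n+d}=\vX_n$, and
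$\vZ_{n+d}-\vZ_n\to\vzero$.
\item[(e)] $(\vZ_n)_n$ converges if and only if $N_\infty\in\{0,d\}$, and
its limit is then $\vzero$ or $\vone$.
\end{itemize}
Each value $0,\dots,d$ of $N_\infty$ has positive probability. Hence, for
$d\ge2$, the process $(\vZ_n)_n$ fails to converge with positive
probability.
\end{corollary}

\section{Complements}\label{sec:compl}

\subsection{The components of the process}
In \cite{ACG} one writes $\vZ_n=\tZ_n\vone+\vZ^{(2)}_n+\vZ^{(3)}_n$,
where
\[
Z^{(2)}_{n,l}=Z^{(c)}_{n,h}-\tZ_n,\qquad
Z^{(3)}_{n,l}=Z_{n,l}-Z^{(c)}_{n,h}\qquad(l\in C_h).
\]
Theorem~2.1 of that paper identifies the three terms with spectral
projections of $\vZ_n$. We neither use nor reprove this piece of linear
algebra. It is clear from the definitions that the terms converge when
$\vZ_n$ does, that $\vZ^{(2)}_n\equiv\vzero$ if $d=1$, that
$\vZ^{(3)}_n\equiv\vzero$ if $d=N$, and that complete synchronization
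means that both tend to zero. The remaining limit theorems,
\cite[Theorems~2.2, 2.4 and~3.2]{ACG}, now follow from the
classification.

\begin{corollary}\label{cor:components}
\leavevmode
\begin{itemize}
\item[(a)] For $d<N$, $\vZ^{(3)}_n\to\vzero$ a.s.\ exactly when
$\sum_n r_n=\infty$.
\item[(b)] For $d\ge2$, $\vZ^{(2)}_n\to\vzero$ a.s.\ exactly when
$\sum_n r_n(1-r_n)=\infty$.
\item[(c)] In every regime, $\sum_h(Z^{(c)}_{n,h})^2$ converges a.s.
\end{itemize}
\end{corollary}

\subsection{The initial condition}
The condition on $\vZ_0$ in \eqref{eq:standing} enters only through
Lemma~\ref{lem:free}, that is, in the claims that certain events have
positive probability. It allows a synchronized start such as
$\vZ_0=\frac12\vone$. In the arXiv version of \cite{ACG}, the necessity
part of Theorem~2.4 is obtained by propagating a lower bound for the
periodic component from time $0$. That bound is zero for a synchronized
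start, and it also vanishes if $d=2$ and some $r_n$ equals $1/2$. The
proof below covers these cases.

\subsection{Vanishing steps}
One may also allow $r_n=0$, provided infinitely many $r_n$ are positive.
A step with $r_n=0$ leaves $\vZ_n$ unchanged, and deleting all such steps
gives a network as in Definition~\ref{def:model} with the same two
series. Some proviso is needed, as the example $r_n\equiv0$,
$\vZ_0=\frac12\vone$ shows.

\section{Proofs}\label{sec:proofs}

Recall that $\|\vz\|_v^2=\sum_lv_lz_l^2$, and put
$v_{\min}=\min_lv_l>0$. We write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for
the usual unweighted norms and $\ve_l$ for the $l$-th coordinate vector.

\subsection{A bounded supermartingale (proof of Theorem~\ref{th:sync})}

\begin{lemma}\label{lem:main}
For every reinforcement sequence, almost surely $\|\vZ_n\|_v$ converges
and $\sum_n(a_n+b_n)<\infty$, where
\[
a_n=r_n(1-r_n)\|\vZ_n-A\vZ_n\|_v^2,\qquad
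b_n=r_n^2\|\vX_{n+1}-A\vZ_n\|_v^2 .
\]
\end{lemma}

\begin{proof}
Fix $n$ and set $\vxi=\vX_{n+1}-A\vZ_n$. Given $\F_n$, the entries of
$\vxi$ are centered and independent, and
\[
\vZ_{n+1}=(1-r_n)\vZ_n+r_nA\vZ_n+r_n\vxi,\qquad
\tZ_{n+1}=\tZ_n+r_n\vv^\top\vxi .
\]
Therefore
\begin{equation}\label{eq:mean}
E[\tZ_{n+1}^2\mid\F_n]
=\tZ_n^2+r_n^2\sum_lv_l^2\,E[\xi_l^2\mid\F_n]
\ge\tZ_n^2+v_{\min}E[b_n\mid\F_n].
\end{equation}
Jensen's inequality and (F1) give
$\|A\vz\|_v^2\le\sum_{l,j}v_lA_{l,j}z_j^2=\|\vz\|_v^2$. Together with the
identity
\[
\|(1-r)\vz+r\vy\|_v^2
=(1-r)\|\vz\|_v^2+r\|\vy\|_v^2-r(1-r)\|\vz-\vy\|_v^2,
\]
this yields
\begin{equation}\label{eq:norm}
\begin{aligned}
E[\|\vZ_{n+1}\|_v^2\mid\F_n]
&=\|(1-r_n)\vZ_n+r_nA\vZ_n\|_v^2+E[b_n\mid\F_n]\\
&\le\|\vZ_n\|_v^2-a_n+E[b_n\mid\F_n].
\end{aligned}
\end{equation}
By \eqref{eq:mean} and \eqref{eq:norm}, the process
$L_n=\|\vZ_n\|_v^2-2\tZ_n^2/v_{\min}$ satisfies
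\[
E[L_{n+1}\mid\F_n]\le L_n-E[a_n+b_n\mid\F_n].
\]
It is thus a supermartingale with values in $[-2/v_{\min},1]$, and it
converges almost surely. As $\tZ_n$ converges, so does $\|\vZ_n\|_v$.
Taking expectations and summing over $n$, we get
$E\sum_n(a_n+b_n)\le1+2/v_{\min}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sync}]
Fix an outcome for which $\tZ_n\to Z_\infty$ and the conclusions of
Lemma~\ref{lem:main} hold. Since $\sum_na_n<\infty$ while
$\sum_nr_n(1-r_n)=\infty$, we have $\liminf_n\|\vZ_n-A\vZ_n\|_v=0$. By
compactness, a subsequence of $(\vZ_n)_n$ converges to a solution of
$A\vz=\vz$, that is, to a multiple of $\vone$. The sequence
\[
\|\vZ_n-\tZ_n\vone\|_v^2=\|\vZ_n\|_v^2-\tZ_n^2
\]
converges, and it tends to zero along that subsequence. Hence its limit
is zero.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:summable} and
Theorem~\ref{th:periodic}}
We first check that, after $N$ steps, finitely many actions can be
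prescribed.

\begin{lemma}\label{lem:free}
The event $H=\{\vZ_N\in(0,1)^N\}$ has positive probability. On $H$, for
every $m>N$ and $\vx\in\{0,1\}^N$, we have
$P(\vX_{N+1}=\dots=\vX_m=\vx\mid\F_N)>0$.
\end{lemma}

\begin{proof}
Since $r_n<1$, an entry of $\vZ_n$ that lies in $(0,1)$ stays there
forever. Suppose that $\vZ_n\notin\{\vzero,\vone\}$ has an entry equal to
$s\in\{0,1\}$. By irreducibility there are $l,j$ with
$Z_{n,l}=s\ne Z_{n,j}$ and $A_{l,j}>0$. Then $[A\vZ_n]_l\ne s$, so
$X_{n+1,l}=1-s$ with positive conditional probability, and in that case
$Z_{n+1,l}\in\{r_n,1-r_n\}\subset(0,1)$. Starting from
\eqref{eq:standing}, we find by induction on $n\le N$ that, with positive
probability, $\vZ_n\notin\{\vzero,\vone\}$ and at least $n$ of its
entries lie in $(0,1)$. Thus $P(H)>0$.

On $H$ we have $A\vZ_n\in(0,1)^N$, and hence
$P(\vX_{n+1}=\vx\mid\F_n)>0$, for every $n\ge N$. The second claim
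follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:summable}]
Convergence holds because $\|\vZ_{n+1}-\vZ_n\|_\infty\le r_n$. Replacing
$\vu$ by $-\vu$ if necessary, we may assume that
$P(H\cap\{\vu^\top\vZ_N\ge0\})>0$. As $\vu\neq\vzero$ and
$\vu^\top\vone=0$, some entry $u_l$ is positive. Choose $m>N$ with
$\|\vu\|_1\sum_{n\ge m}r_n<r_Nu_l$. By Lemma~\ref{lem:free}, with
positive probability $\vu^\top\vZ_N\ge0$ and
$\vX_{N+1}=\dots=\vX_m=\ve_l$. On this event $\vZ_m=q\vZ_N+(1-q)\ve_l$,
where $q=\prod_{n=N}^{m-1}(1-r_n)\le1-r_N$, and so
\[
\vu^\top\vZ_\infty\ge r_Nu_l-\|\vu\|_1\sum_{n\ge m}r_n>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:periodic}]
\emph{Step 1: the inclinations follow the last clock action.}
The numbers $\rho_n=\min\{r_n,1-r_n\}\le2r_n(1-r_n)$ are summable and the
$r_n$ are not, so $r_n>1/2$ infinitely often. Put
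$\epsilon_k=\sum_{\sigma_k\le n<\sigma_{k+1}}\rho_{n-1}$, so that
$\sum_k\epsilon_k<\infty$. By \eqref{eq:model},
$\|\vZ_n-\vX_n\|_\infty\le\rho_{n-1}$ if $n$ is a clock time, and
$\|\vZ_n-\vZ_{n-1}\|_\infty\le\rho_{n-1}$ otherwise. Hence
\begin{equation}\label{eq:block}
\|\vZ_n-\vX_{\sigma_k}\|_\infty\le\epsilon_k
\qquad(\sigma_k\le n<\sigma_{k+1}),
\end{equation}
and, since $A$ is stochastic,
\begin{equation}\label{eq:next}
\|A\vZ_{\sigma_{k+1}-1}-A\vX_{\sigma_k}\|_\infty\le\epsilon_k .
\end{equation}

\emph{Step 2: the clock actions rotate.}
By Lemma~\ref{lem:main}, $b_n\to0$ almost surely. For
$n=\sigma_{k+1}-1$ we have $r_n>1/2$, so
$\vX_{\sigma_{k+1}}-A\vZ_{\sigma_{k+1}-1}\to\vzero$. With
\eqref{eq:next} this gives
$\vX_{\sigma_{k+1}}-A\vX_{\sigma_k}\to\vzero$. The last difference ranges
over a finite set, so there is an almost surely finite $K$ with
\[
\vX_{\sigma_{k+1}}=A\vX_{\sigma_k}\qquad(k\ge K).
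\]
In particular $A^p\vX_{\sigma_K}\in\{0,1\}^N$, with $p$ as in (F2). The
$l$-th entry of this vector is an average of the entries of
$\vX_{\sigma_K}$ that gives positive weight to the whole class of $l$.
Such an average can be $0$ or $1$ only if $\vX_{\sigma_K}$ is constant on
that class. So $\vX_{\sigma_K}$ is a pattern, and it equals $A^K\vY$ for
a unique pattern $\vY$. Then $\vX_{\sigma_k}=A^k\vY$ for all $k\ge K$,
and the claim on $\vZ_n$ follows from \eqref{eq:block}.

\emph{Step 3: every pattern occurs.}
Fix a pattern $\vy$ and choose $k_0$ with $\sigma_{k_0}>N$ and
$N\sum_{k\ge k_0}\epsilon_k<1$. For $k\ge k_0$ let
\[
B_k=\{\vX_{\sigma_i}=A^i\vy\ \text{ for }k_0\le i\le k\}
\in\F_{\sigma_{k+1}-1}.
\]
Lemma~\ref{lem:free} gives $P(B_{k_0})>0$. On $B_k$, by \eqref{eq:next},
each entry of $E[\vX_{\sigma_{k+1}}\mid\F_{\sigma_{k+1}-1}]$ is within
$\epsilon_k$ of the corresponding entry of $A^{k+1}\vy\in\{0,1\}^N$.
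Thus each agent deviates from $A^{k+1}\vy$ with conditional probability
at most $\epsilon_k$, and
$P(B_k\setminus B_{k+1})\le N\epsilon_kP(B_k)\le N\epsilon_kP(B_{k_0})$.
Summing over $k$,
\[
P(\vY=\vy)\ge P\Big(\bigcap_{k\ge k_0}B_k\Big)
\ge\Big(1-N\sum_{k\ge k_0}\epsilon_k\Big)P(B_{k_0})>0. \qedhere
\]
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:criteria}]
If $\sum_nr_n(1-r_n)=\infty$, all pairs synchronize almost surely by
Theorem~\ref{th:sync}. If $\sum_nr_n<\infty$, no pair $l\ne j$ does, by
Proposition~\ref{prop:summable} with $\vu=\ve_l-\ve_j$. Otherwise
Theorem~\ref{th:periodic} applies. Agents in the same class then
synchronize almost surely, because each $A^k\vY$ is a pattern. Agents
$l,j$ in different classes do not, because $\vZ_{\sigma_{kd}}\to\vY$
almost surely and $P(Y_l\ne Y_j)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
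The pattern $A^k\vY$ has the value $Y^{(c)}_{h+k}\in\{0,1\}$ on $C_h$,
and it equals $1$ on exactly $N_\infty$ classes. Inserting this in
Theorem~\ref{th:periodic} gives (a), (b) and (c). In (d) we have
$r_n\to1$, so every large $n$ is a clock time, and $A^d\vY=\vY$. For (e),
$\vZ_n$ converges exactly when the periodic sequence $(A^k\vY)_k$ is
constant, that is, when $\vY\in\{\vzero,\vone\}$. The last assertion
holds because every pattern has positive probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
Part (a) restates Corollary~\ref{cor:criteria}(c). In (b), sufficiency is
given by Theorem~\ref{th:sync}. For necessity, consider
$Z^{(c)}_{n,0}-Z^{(c)}_{n,1}$. It is a difference of two entries of
$\vZ^{(2)}_n$, and it has the form $\vu^\top\vZ_n$ with $\vu\ne\vzero$
and $\vu^\top\vone=0$. If $\sum_nr_n(1-r_n)<\infty$, then with positive
probability it does not tend to zero: this follows from
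Proposition~\ref{prop:summable} if $\sum_nr_n<\infty$, and otherwise from
$\vZ_{\sigma_{kd}}\to\vY$ and $P(Y^{(c)}_0\ne Y^{(c)}_1)>0$. For (c),
under Assumption~\ref{ass} the sum tends to $N_\infty$ by
Corollary~\ref{cor:periodic}(a), and in the other two regimes $\vZ_n$
itself converges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL}
O.~Abrahamsson, D.~Danev, and E.~G. Larsson.
\newblock Strong convergence of a random actions model in opinion
dynamics.
\newblock arXiv:2401.16574, 2024.

\bibitem{ADM}
M.~Aleandri, P.~Dai~Pra, and I.~G. Minelli.
\newblock Reinforced dynamics for interacting agents in competitive or
cooperative environments.
\newblock arXiv:2509.13493, 2025.

\bibitem{ACG17}
G.~Aletti, I.~Crimaldi, and A.~Ghiglietti.
\newblock Synchronization of reinforced stochastic processes with a
network-based interaction.
\newblock {\em Ann. Appl. Probab.}, 27:3787--3844, 2017.

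\bibitem{ACG}
G.~Aletti, I.~Crimaldi, and A.~Ghiglietti.
\newblock Networks of reinforced stochastic processes: a complete
description of the first-order asymptotics.
\newblock {\em Stoch. Process. Appl.}, 2024; arXiv:2206.07514.
\newblock Statement numbers refer to the arXiv version.

\bibitem{ACGpol}
G.~Aletti, I.~Crimaldi, and A.~Ghiglietti.
\newblock Networks of reinforced stochastic processes: probability of
asymptotic polarization and related general results.
\newblock arXiv:2212.07687, 2022.

\bibitem{BC}
H.~H. Bauschke and P.~L. Combettes.
\newblock {\em Convex Analysis and Monotone Operator Theory in Hilbert
Spaces}.
\newblock Springer, second edition, 2017.

\bibitem{CP}
P.~L. Combettes and J.-C. Pesquet.
\newblock Stochastic quasi-Fej\'er block-coordinate fixed point
iterations with random sweeping.
\newblock {\em SIAM J. Optim.}, 25:1221--1248, 2015.

\bibitem{CDLM}
I.~Crimaldi, P.~Dai~Pra, P.-Y. Louis, and I.~G. Minelli.
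\newblock Synchronization and functional central limit theorems for
interacting reinforced random walks.
\newblock {\em Stoch. Process. Appl.}, 129:70--101, 2019.

\bibitem{DKS}
Y.~Dahiya, G.~Kaur, and N.~Sahasrabudhe.
\newblock Interacting stochastic systems with agent-based sampling and
connection-based reinforcement.
\newblock arXiv:2610.13884, 2026.

\bibitem{Gro}
C.~W. Groetsch.
\newblock A note on segmenting Mann iterates.
\newblock {\em J. Math. Anal. Appl.}, 40:369--372, 1972.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson.
\newblock {\em Matrix Analysis}.
\newblock Cambridge University Press, second edition, 2013.

\bibitem{Iid}
H.~Iiduka.
\newblock Mini-batch stochastic Krasnosel'ski\u{\i}--Mann algorithm for
nonexpansive fixed point problems.
\newblock arXiv:2604.06909, 2026.

\bibitem{LS}
A.~Leshem and A.~Scaglione.
\newblock The impact of random actions on opinion dynamics.
\newblock arXiv:1704.01660, 2017.

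\bibitem{Nor}
J.~R. Norris.
\newblock {\em Markov Chains}.
\newblock Cambridge University Press, 1997.

\bibitem{Pem}
R.~Pemantle.
\newblock A survey of random processes with reinforcement.
\newblock {\em Probab. Surv.}, 4:1--79, 2007.

\bibitem{YJHB}
L.~Yang, D.~Jiang, J.~Hu, and Z.~Bai.
\newblock Asymptotics for reinforced stochastic processes on hierarchical
networks.
\newblock arXiv:2511.04562, 2025.

\end{thebibliography}

\end{document}
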